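# A local excess theorem for finite distance spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurihara's excess theorem bounds the dimension of the top harmonic space of a spherical 2-design in terms of its average distance distribution. Equality characterizes $Q$-polynomial association schemes. We prove a sharper bound that uses the distance distribution at each point. It holds for every finite set with a symmetric distance function, and the distances that occur may vary from point to point. In Kurihara's setting the new bound is strictly smaller unless the design is distance-invariant, and equality still characterizes $Q$-polynomial schemes. In general there is exactly one further type of equality case, which we describe. The result is a $Q$-polynomial counterpart of the Godsil–Shawe-Taylor theorem on distance-regularised graphs.

## 1. Introduction

### 1.1. Setting

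A *space* is a finite set $X$ of size $n\ge2$ with a symmetric function $d:X\times X\to\mathbb R$ such that $d(x,x)=0$ and $d(x,y)>0$ for $x\ne y$. No triangle inequality is assumed. Examples include finite metric spaces and finite Euclidean sets with the squared distance. The nonzero values of $d$ are called *distances*.

Write $d_x=d(x,\cdot)$ and $D=(d(x,y))_{x,y}$. The space is *distance-invariant* if the multiset of values of $d_x$ is independent of $x$.

Give $\mathbb R^X$ the standard inner product, and let $\delta_x$ be the indicator function of $x$. For subspaces $U,V$, let $UV$ be the span of the pointwise products of their elements. Following Godsil [G], put
$$P_0=\mathbb R\mathbf 1,\qquad P_1=\operatorname{span}\{\mathbf 1,\ d_x:x\in X\},\qquad P_k=P_1P_{k-1}.$$
Let $H_k=P_k\cap P_{k-1}^\perp$, with $P_{-1}=0$. Let $F_k$ be the matrix of the orthogonal projection onto $H_k$.

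Let $s(x)$ be the number of distances from $x$, and put
$$s=\max_x s(x),\qquad \sigma=\text{the total number of distances in }X.$$
Then $s\le\sigma$. Since $\delta_x$ is a polynomial of degree $s(x)$ in $d_x$, we have $P_s=\mathbb R^X$. Hence $\operatorname{tr}F_s=n-\dim P_{s-1}$.

We call $X$ *cometric* if the level sets of $d$ form a symmetric association scheme that is $Q$-polynomial with respect to a primitive idempotent $E_1$, and $d(x,y)$ is a constant positive multiple of $E_1(x,x)-E_1(x,y)$. Thus cometric spaces are the standard spherical embeddings of $Q$-polynomial schemes. See [BI] for background.

### 1.2. Previous results

The *predegree polynomials* $q_0,\dots,q_\sigma$ are the orthogonal polynomials for
$$\langle p,q\rangle=n^{-2}\sum_{x,y}p(d(x,y))\,q(d(x,y)),$$
normalized by $\langle q_k,q_k\rangle=q_k(0)$. Kurihara uses the variable $x\cdot y$ instead of $d$, so his $q_k(m)$ is our $q_k(0)$.

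**Theorem K** (Kurihara [K]). *Let $X\subset\sqrt m\,\mathbb S^{m-1}$ be a spherical 2-design, with $d(x,y)=m-x\cdot y$. Suppose $P_{\sigma-1}\ne\mathbb R^X$. Then $\operatorname{tr}F_\sigma\le q_\sigma(0)$, with equality if and only if $X$ is cometric.*

This is a dual of the spectral excess theorem of Fiol and Garriga [FG]. Its hypothesis forces $\sigma=s$.

To my knowledge, Theorem K has remained the strongest characterization of its kind. Related results have other hypotheses.

- Kurihara and Nozaki [KN] and Nozaki [N] give criteria for a given association scheme to be $Q$-polynomial.
- Delsarte, Goethals and Seidel [DGS], Bannai and Bannai [BB], and Suda [S] obtain $Q$-polynomial structures from designs whose strength is about twice the number of distances.
- Nozaki and Shinohara [NS] allow the distances to vary with the point. They prove $\sigma=s$ for spherical sets attaining the absolute bound.

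### 1.3. New results

If $s(x)=s$, let $t_1(x)<\dots<t_s(x)$ be the distances from $x$. Let $k_i(x)$ be the number of points at distance $t_i(x)$ from $x$. Define
$$L_i(x)=\prod_{j\ne i}\frac{t_j(x)}{t_j(x)-t_i(x)},\qquad
\varepsilon(x)=\left(1+\sum_{i=1}^s\frac{L_i(x)^2}{k_i(x)}\right)^{-1}.$$
If $s(x)<s$, put $\varepsilon(x)=0$. The $L_i$ are local versions of the ratios used in [KN, N].

We call $X$ *fibred* if $s$ is even and $X$ has a partition into at least two *fibres* such that:

- **(F1)** each function in $P_{s-1}$ has the same mean on all fibres;
- **(F2)** no point is at the same distance from a point of its own fibre and a point of another fibre.

These spaces resemble the $Q$-antipodal schemes of [MMW], but the fibres may have different sizes.

**Theorem 1.** *In every space, $F_s(x,x)\le\varepsilon(x)$ for all $x$. Consequently*
$$n-\dim P_{s-1}=\operatorname{tr}F_s\ \le\ \sum_{x\in X}\varepsilon(x).\tag{1}$$
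*Equality holds in (1) if and only if $X$ is cometric or fibred. If $s$ is odd, or if $\sigma=s$, equality holds if and only if $X$ is cometric.*

**Theorem 2.** *Let $X$ be fibred, with $s=2e$.*

1. *The distances from $x$ within its fibre are $t_2(x),t_4(x),\dots,t_s(x)$.*
2. *The distances from $x$ to any other fibre are $t_1(x),t_3(x),\dots,t_{s-1}(x)$. These numbers and their relative frequencies depend neither on $x$ nor on that fibre.*
3. *Each fibre is a cometric space with $e$ distances.*
4. *The following are equivalent: $X$ is cometric; $\sigma=s$; all fibres have the same size.*

The comparison with Theorem K is as follows.

**Corollary 3.** *If $\sigma=s$, in particular under the hypotheses of Theorem K, then*
$$\operatorname{tr}F_s\ \le\ \sum_x\varepsilon(x)\ \le\ q_s(0).$$
*The first inequality is an equality exactly when $X$ is cometric. The second is an equality exactly when $X$ is distance-invariant. Moreover, the conclusion of Theorem K holds for every space.*

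Theorem 1 therefore improves Theorem K in three ways. It lowers the bound while keeping the characterization. It removes the hypotheses that $X$ is spherical, that it is a 2-design, and that $P_{\sigma-1}\neq\mathbb R^X$. It also replaces the total number of distances by the local number.

Fibred spaces that are not cometric exist for $s=2$ and $s=4$ (Section 6), so the second alternative in Theorem 1 is necessary. I do not know whether they exist for even $s\ge6$.

The use of orthogonal polynomials at each point is dual to the local approach of Fiol, Garriga and Yebra [FGY]. The inequality (1) follows quickly from it. The main task is to show that, in the case of equality, the polynomials at different points agree. For graphs, the corresponding result is the theorem of Godsil and Shawe-Taylor [GST] that distance-regularised graphs are distance-regular or distance-biregular; see also [F]. Those proofs transfer parameters from a vertex to its neighbours. We instead treat the recurrence coefficients as multiplication operators and show that they preserve polynomial degree.

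## 2. The inequality

A function is *zonal at $x$* if it is a function of $d_x$. Put
$$W_k^x=\{p(d_x):\deg p\le k\}\subseteq P_k,\qquad W_{-1}^x=0.$$
Let $v_k^x$ be the orthogonal projection of $\delta_x$ onto $W_k^x\cap(W_{k-1}^x)^\perp$. Then
$$\delta_x=v_0^x+\dots+v_s^x.\tag{2}$$
If $s(x)<s$, then $v_s^x=0$.

Suppose $s(x)=s$. Lagrange interpolation gives $p(0)=\sum_iL_i(x)p(t_i(x))$ for $\deg p<s$. So the line $W_s^x\cap(W_{s-1}^x)^\perp$ is spanned by the zonal function with value $1$ at $x$ and value $-L_i(x)/k_i(x)$ at distance $t_i(x)$. Its squared norm is $1/\varepsilon(x)$. Projecting $\delta_x$ onto it gives
$$v_s^x(x)=\varepsilon(x),\qquad v_s^x(y)=-\frac{\varepsilon(x)L_i(x)}{k_i(x)}\quad\text{if }d(x,y)=t_i(x).\tag{3}$$
In particular, $v_s^x$ vanishes nowhere, and its sign at distance $t_i(x)$ is $(-1)^i$.

For every $x$ we have $\|v_s^x\|^2=\varepsilon(x)$.

**Lemma 4.** *We have $F_s(x,x)\le\varepsilon(x)$ for all $x$. The following are equivalent:*

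- (a) *equality holds in (1);*
- (b) *$F_s\delta_x=v_s^x\ne0$ for every $x$;*
- (c) *for every $x$, some nonzero function zonal at $x$ is orthogonal to $P_{s-1}$.*

*Proof.* By (2), $\delta_x-v_s^x\in P_{s-1}$, so $F_s\delta_x=F_sv_s^x$. Hence
$$F_s(x,x)=\|F_sv_s^x\|^2=\varepsilon(x)-\|v_s^x-F_s\delta_x\|^2.$$
This proves the inequality. It also shows that (a) holds exactly when $F_s\delta_x=v_s^x$ for all $x$.

Assume (a), and choose $x_0$ with $s(x_0)=s$. By (3), column $x_0$ of $F_s$ has no zero entry. Since $F_s$ is symmetric, none of its columns is zero. This gives (b), and (b) clearly implies (c).

A function as in (c) lies in $W_s^x\cap(W_{s-1}^x)^\perp$. So $s(x)=s$, and the function is a multiple of $v_s^x$. Thus $v_s^x\in H_s$ and $F_s\delta_x=v_s^x$, which gives (a). ∎

Write $\circ$ for the entrywise product and $J$ for the all-ones matrix. For positive semidefinite $A$ and $B$,
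$$\operatorname{im}(A\circ B)=(\operatorname{im}A)(\operatorname{im}B).\tag{4}$$
This follows by writing each of $A$ and $B$ as a sum of matrices $uu^{\mathsf T}$.

**Lemma 5.** *Cometric spaces and fibred spaces attain equality in (1).*

*Proof.* We check Lemma 4(c).

Let $X$ be cometric, with idempotents $E_0,\dots,E_s$ in the $Q$-polynomial order. Then $P_1=\operatorname{im}(J+E_1)$. By (4), $P_{s-1}$ is the image of $(J+E_1)^{\circ(s-1)}$, which is a linear combination of $E_0,\dots,E_{s-1}$. So $E_s\delta_x$ satisfies (c).

Let $X$ be fibred, and let $Z$ be the fibre of $x$. The function $\mathbf 1_Z/|Z|-\mathbf 1/n$ is nonzero. It is zonal at $x$ by (F2), and orthogonal to $P_{s-1}$ by (F1). ∎

## 3. Consequences of equality

**Throughout Sections 3 and 4, assume that equality holds in (1).** By Lemma 4 and (3), $s(x)=s$ for every $x$, and $F_s$ has no zero entry.

The next lemma is a local version of [K, Lemma 4.2].

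**Lemma 6.** *$F_k\delta_x=v_k^x$ for all $x$ and all $0\le k\le s$.*

*Proof.* Since $v_s^x$ vanishes nowhere, multiplication by $v_s^x$ is injective. It maps $W_{s-k}^x$ into $W_s^x\cap(W_{k-1}^x)^\perp$, and both spaces have dimension $s-k+1$. Hence $v_k^x=gv_s^x$ for some $g\in W_{s-k}^x$.

For $h\in P_{k-1}$ we have $gh\in P_{s-1}$, so $\langle v_k^x,h\rangle=\langle v_s^x,gh\rangle=0$. Therefore $v_k^x\in H_k$. The claim follows from (2). ∎

### 3.1. The local recurrence

The line $W_k^x\cap(W_{k-1}^x)^\perp$ is spanned by the orthogonal polynomial of degree $k$ for the distribution of $d_x$, evaluated at $d_x$. The zeros of this polynomial lie in the open interval $(0,t_s(x))$. Hence
$$v_k^x=p_k^x(d_x),\qquad \deg p_k^x=k,\qquad p_k^x(0)=\|v_k^x\|^2>0.$$
The leading coefficient of $p_k^x$ has sign $(-1)^k$, and $p_0^x=1/n$.

For $0\le k<s$ there are positive numbers $b_k(x)$ and $c_{k+1}(x)$ such that
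$$t\,\bigl(p_0^x+\dots+p_k^x\bigr)=b_k(x)\,p_k^x-c_{k+1}(x)\,p_{k+1}^x.\tag{5}$$
Indeed, for $g\in W_{k-1}^x$,
$$\langle d_x(v_0^x+\dots+v_k^x),g\rangle=\langle v_0^x+\dots+v_k^x,d_xg\rangle=\langle\delta_x,d_xg\rangle=0.$$
So the left side of (5) is a combination of $p_k^x$ and $p_{k+1}^x$. Comparing leading coefficients gives $c_{k+1}(x)>0$. Evaluating at $t=0$ then gives $b_k(x)>0$. Together with (2), it also gives
$$p_k^x(0)=\frac1n\prod_{j<k}\frac{b_j(x)}{c_{j+1}(x)},\qquad \sum_{k=0}^sp_k^x(0)=1.\tag{6}$$

**Lemma 7.** *If all the functions $b_k,c_{k+1}$ are constant on $X$, then $X$ is cometric. This applies in particular if $X$ is distance-invariant.*

*Proof.* By (5), $p_k=p_k^x$ is independent of $x$. The polynomial $p_0+\dots+p_s$ has degree $s$ and vanishes at every distance, by (2). So $\sigma=s$.

By Lemma 6, $F_k(x,y)=p_k(d(x,y))$. Thus the $s+1$ nonzero orthogonal idempotents $F_k$ lie in the span of the $s+1$ adjacency matrices of the level sets of $d$. They form a basis of that span, which is therefore closed under matrix multiplication. So the level sets form a symmetric association scheme with primitive idempotents $F_k$.

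Finally, (5) gives $nF_1(x,y)=(b_0-d(x,y))/c_1$. Hence $d$ has the required form, and $F_k$ is an entrywise polynomial of degree $k$ in $F_1$. ∎

### 3.2. The coefficients as operators

From now on, identify a function on $X$ with the diagonal matrix of multiplication by it. Write $[A,B]=AB-BA$, and put
$$H[i,j]=\bigoplus_{\max(i,0)\le k\le\min(j,s)}H_k.$$

Let $M_k=D\circ(F_0+\dots+F_k)$, so that $M_{-1}=M_s=0$. For $0\le k<s$,
$$M_k=b_kF_k-c_{k+1}F_{k+1}=F_kb_k-F_{k+1}c_{k+1}.\tag{7}$$
The first expression follows row by row from Lemma 6 and (5). The second is its transpose, and $M_k$ is symmetric.

We use three consequences of (7):
$$[b_k,F_k]=[c_{k+1},F_{k+1}],\tag{8}$$
$$b_kH_k\subseteq H[k,k+1],\qquad c_{k+1}H_{k+1}\subseteq H[k,k+1],\tag{9}$$
$$F_{k+1}(b_k+c_{k+1})F_k=0.\tag{10}$$
Equation (8) is a rearrangement of (7). For (9), the second expression shows that $\operatorname{im}M_k\subseteq H[k,k+1]$. The first shows that $M_k$ acts as $b_k$ on $H_k$ and as $-c_{k+1}$ on $H_{k+1}$. For (10), compute $F_{k+1}M_kF_k$ from both expressions.

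**Lemma 8.** *$P_l\,H[i,j]=H[i-l,j+l]$ for $0\le i\le j\le s$ and $l\ge0$.*

*Proof.* It suffices to prove $P_1H_k=H[k-1,k+1]$. The space $P_1H_k$ lies in $P_{k+1}$, is orthogonal to $P_{k-2}$ when $k\ge2$, and contains $H_k$. It remains to show that it contains $H_{k+1}$ and $H_{k-1}$.

The columns of $D\circ F_k=M_k-M_{k-1}$ are the functions $d_xv_k^x$. So the image of this matrix lies in $P_1H_k$.

Suppose $k<s$. By (7), the matrix acts on $H_{k+1}$ as $-c_{k+1}$. Hence $c_{k+1}H_{k+1}\subseteq P_1H_k$. Using (9) and subtracting the components in $H_k$, we get
$$F_{k+1}c_{k+1}H_{k+1}\subseteq P_1H_k.$$
Since $c_{k+1}>0$, the operator $F_{k+1}c_{k+1}$ is positive definite on $H_{k+1}$. So the left side equals $H_{k+1}$.

If $k>0$, the same matrix acts on $H_{k-1}$ as $-b_{k-1}$. The same argument gives $H_{k-1}\subseteq P_1H_k$. ∎

For any function $\varphi$, an inclusion $\varphi U\subseteq V$ implies $\varphi P_lU\subseteq P_lV$. We call this *multiplying the inclusion by $P_l$*, and we evaluate both sides using Lemma 8.

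**Lemma 9.** *A function $\varphi$ is constant if multiplication by $\varphi$ preserves one of the following subspaces:*

1. *$P_j$, for some $0\le j<s$;*
2. *$H[j,s]$, for some $0<j\le s$;*
3. *$H_k$, for some $0\le k\le s$ with $2k\ne s$.*

*Proof.* In case 1, multiplying by $P_{s-1-j}$ shows that $\varphi$ preserves $P_{s-1}$. Being self-adjoint, it commutes with $F_s$. Thus $(\varphi(x)-\varphi(y))F_s(x,y)=0$ for all $x,y$. Since $F_s$ has no zero entry, $\varphi$ is constant.

Case 2 follows from case 1 by taking orthogonal complements.

In case 3, if $2k<s$ then $\varphi$ preserves $P_kH_k=P_{2k}$. If $2k>s$, it preserves $P_{s-k}H_k=H[2k-s,s]$. ∎

## 4. Rigidity

**Proposition 10.** *Either all the functions $b_k,c_{k+1}$ are constant, or $s=2e$ and $F_e$ commutes with a nonconstant function. If $s=2e\ge4$, all these functions except possibly $b_e$ and $c_e$ are constant.*

*Proof.*

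**Step 1: $b_k$ and $c_{k+1}$ are constant if $k+1<s/2$ or $k>s/2$.**

Suppose $k+1<s/2$. By (9), $c_{k+1}H_{k+1}\subseteq P_{k+1}$. Multiplying by $P_{k+1}$ shows that $c_{k+1}$ preserves $P_{2k+2}$. So it is constant by Lemma 9. By (8), $b_k$ then commutes with $F_k$, and it too is constant by Lemma 9.

Suppose $k>s/2$. By (9), $b_kH_k\subseteq H[k,s]$. Multiplying by $P_{s-k}$ shows that $b_k$ preserves $H[2k-s,s]$, so it is constant. By (8) and Lemma 9, $c_{k+1}$ is constant as well.

**Step 2: the case $s=2e+1$.**

Only $b_e$ and $c_{e+1}$ remain. Put $\rho=b_e/c_{e+1}$. By Step 1 and (6), there are constants $A,B>0$ with $A+B\rho(x)=1$ for every $x$. So $\rho$ is a positive constant.

Now (10) reads $(1+\rho^{-1})F_{e+1}b_eF_e=0$. Together with (9), this gives $b_eH_e\subseteq H_e$. By Lemma 9, $b_e$ is constant, and hence so is $c_{e+1}$.

**Step 3: the case $s=2e$ with $e\ge2$.**

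The remaining functions are $b_{e-1},c_e,b_e,c_{e+1}$.

Let $c=c_{e+1}$. Multiplying $cH_{e+1}\subseteq H[e,e+1]$ by $P_{e-1}$ gives
$$cH[2,s]\subseteq H[1,s].$$
So $\langle c,g\rangle=\langle\mathbf 1,cg\rangle=0$ for all $g\in H[2,s]$. This means that $c\in P_1$. Consequently
$$cP_{e+1}=cP_e+cH_{e+1}\subseteq P_{e+1}.$$
Since $e+1<s$, Lemma 9 shows that $c$ is constant.

Let $b=b_{e-1}$. Multiplying $bH_{e-1}\subseteq H[e-1,e]$ by $P_{e-1}$ gives $bP_{s-2}\subseteq P_{s-1}$. Taking adjoints gives $bH_s\subseteq H[s-1,s]$. Multiplying this by $P_e$ gives
$$bH[e,s]\subseteq H[e-1,s].$$
Since also $bH_{e-1}\subseteq H[e-1,e]$, the function $b$ preserves $H[e-1,s]$. As $e-1>0$, it is constant.

By (8), both $c_e$ and $b_e$ now commute with $F_e$. This proves the proposition for even $s\ge4$.

**Step 4: the case $s=2$.**

For $i=1,2$, let $\Gamma_i$ be the graph joining distinct points $x,y$ when $F_2(x,y)$ has sign $(-1)^i$. The two graphs are complementary. By (3), the neighbours of $x$ in $\Gamma_i$ are the points at distance $t_i(x)$. Both $d$ and $F_2$ are constant on the edges of $\Gamma_i$ at a given vertex. They are therefore constant on the edges of each component of $\Gamma_i$.

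Suppose both graphs are connected. Then $t_i$ and $L_i$ are independent of $x$, and by (3) so is $k_i(x)/\varepsilon(x)$. Since $k_1(x)+k_2(x)=n-1$, the functions $\varepsilon,k_1,k_2$ are constant. So $X$ is distance-invariant, and all the coefficients are constant.

Otherwise, let $Y$ be a component of a disconnected $\Gamma_i$. The other graph is connected and contains all pairs between $Y$ and $X\setminus Y$. Let $\tau$ and $\phi\ne0$ be the values of $d$ and $F_2$ on its edges.

Take $y\in Y$ and $x\notin Y$. The function $d_y-\tau\in P_1$ is supported on $Y$, and $F_2\delta_x$ equals $\phi$ on $Y$. Hence
$$0=\langle F_2\delta_x,d_y-\tau\rangle=\phi\,\langle\mathbf 1,d_y-\tau\rangle.$$
So $F_1\delta_y=v_1^y$ is a multiple of $d_y-\tau$, and is supported on $Y$. This holds for all $y\in Y$, so the symmetric matrix $F_1$ commutes with $\mathbf 1_Y$. ∎

**Proposition 11.** *If $s=2e$ and $F_e$ commutes with a nonconstant function, then $X$ is fibred.*

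*Proof.* Let $Y$ be a level set of that function, so $\emptyset\ne Y\ne X$. Then $\mathbf 1_Y$ commutes with $F_e$. It therefore preserves $P_{e-1}H_e=H[1,s-1]$, and so commutes with
$$\Pi=F_0+F_s=J/n+F_s.$$

We first note the following.

> $(*)$ If $Z\ne\emptyset$ and $\mathbf 1_Z$ commutes with $\Pi$, then every $g\in P_{s-1}$ has the same mean on $Z$ as on $X$.

Indeed, $\Pi\mathbf 1=\mathbf 1$ gives $\mathbf 1_Z\in H_0+H_s$. Hence $\langle\mathbf 1_Z,g\rangle=\langle F_0\mathbf 1_Z,g\rangle=\frac{|Z|}{n}\langle\mathbf 1,g\rangle$.

Fix $x$, and let $Y'$ be whichever of $Y$ and $X\setminus Y$ does not contain $x$. At least $e$ distances occur between $x$ and $Y'$. Otherwise there is a nonzero polynomial $p$ of degree at most $e-1$ such that $p(d_x)$ vanishes on $Y'$. Then $p(d_x)^2\in P_{s-1}$ has mean zero on $Y'$ and positive mean on $X$, contradicting $(*)$.

For $y\in Y'$ we have $\Pi(x,y)=0$, so $F_s(x,y)=-1/n<0$. By the signs in (3), the distances from $x$ to $Y'$ have odd index. They are therefore all $e$ of the numbers $t_1(x),t_3(x),\dots,t_{s-1}(x)$. Since $\Pi\delta_x$ is zonal at $x$, we obtain, for all $x,y\in X$,
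$$\Pi(x,y)=0\ \text{ if }d(x,y)=t_i(x)\text{ with }i\text{ odd},\qquad \Pi(x,y)>0\ \text{ otherwise}.\tag{11}$$

The matrix $\Pi$ is symmetric, idempotent and entrywise nonnegative, with positive diagonal. So $\Pi(x,y)>0$ defines an equivalence relation, and it has at least two classes. The indicator of each class commutes with $\Pi$, so $(*)$ gives (F1). Equation (11) gives (F2). ∎

## 5. Proofs of the main results

### Proof of Theorem 2

By Lemma 5, equality holds in (1), so Sections 3 and 4 apply.

Let $Z$ be the fibre of $x$, and put $u=\mathbf 1_Z/|Z|-\mathbf 1/n$. By the proofs of Lemmas 4 and 5, $u$ is a multiple of $v_s^x$. Since $u(x)=\|u\|^2$, the projection of $\delta_x$ onto $u$ is $u$ itself. Thus
$$v_s^x=\mathbf 1_Z/|Z|-\mathbf 1/n.\tag{12}$$
Comparing signs with (3) proves part 1. It also shows that the distances from $x$ to $X\setminus Z$ are exactly those of odd index.

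Let $m_j(x)$ be the mean of $d_x^j$ over $X$. We claim that it is independent of $x$ for $0\le j\le2e-1$.

- If $e=1$, then $m_1(x)=t_1(x)$ by (F1). Also $t_1(x)=d(x,y)=t_1(y)$ for $x,y$ in different fibres. So $m_1$ is constant.
- If $e\ge2$, Proposition 10 and (5) show that $p_0^x,\dots,p_{e-1}^x$ and $p=c_e(x)p_e^x$ are independent of $x$. Write $t^j=gp+\sum_{k<e}a_kp_k^x$ with $\deg g<e$. By orthogonality, $m_j(x)=a_0/n$, which is independent of $x$.

By the Vandermonde determinant, two measures that are each supported on at most $e$ points are equal if their moments of orders $0,\dots,2e-1$ agree. By (F1), the probability distribution of $d_x$ on any fibre other than $Z$ has moments $m_0,\dots,m_{2e-1}$. It is supported on at most $e$ points. This proves part 2.

Similarly, the counting measure of the values of $d_x$ on $Z\setminus\{x\}$ is supported on $e$ points. Its moments are $|Z|-1,\ |Z|m_1,\dots,|Z|m_{2e-1}$. So it depends only on $|Z|$. In particular, each fibre is distance-invariant. If all fibres have the same size, then $X$ is distance-invariant too.

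For part 3, put $h=\prod_{i\text{ odd}}(d_x-t_i(x))$. This function has $h(x)\ne0$ and vanishes outside $Z$. For $g\in P_{e-1}$, the product $hg\in P_{s-1}$ has mean zero on the other fibres, hence also on $Z$. Every polynomial function of degree at most $e-1$ on the space $Z$ is the restriction of such a $g$. So $Z$, in which every point has $e$ distances, satisfies Lemma 4(c). By Lemma 7 applied to $Z$, it is cometric.

For part 4, a cometric space clearly has $\sigma=s$. If $\sigma=s$, the numbers $L_i$ are independent of $x$. Comparing (3) with (12) gives $k_i(x)=-L_i$ for even $i$. Hence $|Z|=1-\sum_{i\text{ even}}L_i$ is the same for all fibres. Finally, if the fibres have equal size, then $X$ is distance-invariant, so it is cometric by Lemma 7. ∎

### Proof of Theorem 1

The inequalities follow from Lemma 4. Cometric and fibred spaces attain equality by Lemma 5.

Conversely, assume equality. By Proposition 10, either Lemma 7 or Proposition 11 applies. So $X$ is cometric or fibred.

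A fibred space has even $s$ by definition. A fibred space with $\sigma=s$ is cometric by Theorem 2. This proves the last assertion. ∎

### Proof of Corollary 3

Assume $\sigma=s$. The statements about the first inequality are in Theorem 1.

Let $t_1<\dots<t_s$ be the distances, and let $L_i$ be the corresponding ratios. Let $\bar k_i$ be the average, over all $x$, of the number of points at distance $t_i$ from $x$. The interpolation argument that gave (3) also gives
$$q_s(0)=\frac{n}{1+\sum_iL_i^2/\bar k_i},\qquad q_s(t_i)=-\frac{q_s(0)L_i}{\bar k_i}.\tag{13}$$

The polynomial of degree $s$ with value $n$ at $0$ and value $0$ at each $t_i$ has inner product $q_k(0)$ with $q_k$. It therefore equals $q_0+\dots+q_s$.

Put $w_x=q_s(d_x)/n$. Then $\delta_x-w_x\in W_{s-1}^x$. By (2), $w_x-v_s^x$ also lies in $W_{s-1}^x$, so it is orthogonal to $v_s^x$. Hence
$$q_s(0)=\sum_x\|w_x\|^2=\sum_x\varepsilon(x)+\sum_x\|w_x-v_s^x\|^2.$$
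This proves the second inequality. Equality means that $w_x=v_s^x$ for every $x$. By (3) and (13), this holds exactly when $s(x)=s$ and $k_i(x)=\bar k_i$ for all $x$ and $i$.

Cometric spaces are distance-invariant, so the conclusion of Theorem K follows whenever $\sigma=s$. If $\sigma>s$, then $\operatorname{tr}F_\sigma=0<q_\sigma(0)$ and $X$ is not cometric. So the conclusion holds in that case too. ∎

## 6. Examples and an application

**Example A: a strict improvement under Kurihara's hypotheses.** Let $X$ consist of the $702$ four-element subsets of the projective plane of order 3 that are not lines. Put $d(x,y)=4-|x\cap y|$.

These subsets form a combinatorial 2-design. Their centred characteristic vectors therefore form a spherical 2-design in $\mathbb R^{12}$, with squared distances $2d$. We have $\sigma=s=4$ and $\dim P_3\le\binom{13}{3}<702$. So Theorem K applies after rescaling.

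Here $(L_1,\dots,L_4)=(4,-6,4,-1)$. Subtracting the lines from the valencies $(36,216,336,126)$ of the Johnson scheme $J(13,4)$ gives:

| Type of $x$ | Number | $(k_1,k_2,k_3,k_4)$ |
|---|---|---|
| no three points collinear | 234 | $(36,210,332,123)$ |
| exactly three points collinear | 468 | $(35,213,329,124)$ |

Thus $X$ is not distance-invariant, and
$$\sum_x\varepsilon(x)=418.03\ldots\ <\ q_4(0)=418.05\ldots.$$

**Example B: all fibred spaces with $s=2$.** Take at least two regular simplices on the unit sphere, centred at the origin and spanning pairwise orthogonal subspaces. With $d=1-x\cdot y$, their union is fibred. It is cometric exactly when the simplices have the same size.

Up to scaling, there are no other fibred spaces with $s=2$. Indeed, by Theorem 2 there is a single distance $t$ between fibres, and each fibre $Z$ is equidistant. By (F1), the distance within $Z$ is $t|Z|/(|Z|-1)$.

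**Example C: a spherical 3-design that attains equality but is not cometric.** In $\mathbb S^4$, let $Z_1=\{\pm e_1,\dots,\pm e_5\}$. Let $Z_2$ consist of the 16 vectors $(\pm1,\dots,\pm1)/\sqrt5$ with an even number of minus signs.

On both sets, every monomial of degree 1 or 3 has mean zero, and $x_ix_j$ has mean $\delta_{ij}/5$. So both are spherical 3-designs. The inner products between distinct points are:

- $0$ and $-1$ within $Z_1$;
- $1/5$ and $-3/5$ within $Z_2$;
- $\pm1/\sqrt5$ between $Z_1$ and $Z_2$.

Hence $Z_1\cup Z_2$ is fibred, with $s=4$, $\sigma=6$ and fibres of sizes 10 and 16. By (12), both sides of (1) equal 1.

**An application.** Nozaki [N] proved that a symmetric association scheme with $r$ classes is $Q$-polynomial if it embeds injectively in an eigenspace of dimension $m$ and
$$n>\binom{m+r-2}{r-1}+\binom{m+r-3}{r-2}.$$
For any set in $\mathbb S^{m-1}$, the right side is an upper bound for $\dim P_{r-1}$. Theorem 1 extends Nozaki's result to coherent configurations, with no assumption of symmetry or homogeneity.

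**Corollary 12.** *Suppose $D$ lies in the adjacency algebra of a coherent configuration on $X$ in which each point is the source of at most $r+1$ basis relations. If $\dim P_{r-1}<n$, then $s=r$, and $X$ is cometric or fibred. In particular, $X$ is cometric if $r$ is odd.*

The first hypothesis holds, for example, if each point stabilizer in the isometry group of $X$ has at most $r+1$ orbits.

*Proof.* Since $d$ is constant on basis relations, $s\le r$. Since $P_s=\mathbb R^X\ne P_{r-1}$, we get $s=r$ and $F_s\ne0$.

We have $P_1=\operatorname{im}(J+D^2)$. By (4), $F_s$ is the projection onto the kernel of the symmetric matrix $(J+D^2)^{\circ(s-1)}$. It is therefore a polynomial in that matrix, and so lies in the adjacency algebra.

Suppose $F_s\delta_x\ne0$. Then $s(x)=s$ by Lemma 4. So the level sets of $d_x$ are exactly the neighbourhoods of $x$ in the basis relations. Hence $F_s\delta_x$ is zonal at $x$. It is thus a nonzero multiple of $v_s^x$, and vanishes nowhere.

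Such an $x$ exists, so by symmetry every column of $F_s$ is nonzero. The previous paragraph then applies to every $x$, and Lemma 4(c) holds. Theorem 1 completes the proof. ∎
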